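\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\mathbb{Z}_{\mathrm{h}}}
\newcommand{\Ih}{I_{\mathrm{h}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\unu}{\underline{\nu}}
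\newcommand{\ulam}{\underline{\lambda}}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\uemp}{\underline{\emptyset}}
\newcommand{\II}{\mathcal{I}_{\unu,\ulam}}
\newcommand{\Vmin}{\V_{\mathrm{min}}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\md}{\mathrm{mod}\,}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Xs}{X^{\mathrm{sing}}}
\newcommand{\ZDT}{\ZZ^{\mathrm{E\text{-}ncDT}}_{\sigma,\zeta;\unu,\ulam}}
\newcommand{\Zcr}[1]{\ZZ^{\mathrm{crystal}}_{\sigma,\theta;\unu,#1}}

\title{Open non-commutative Donaldson-Thomas invariants\\
and chains of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagao's formula for open non-commutative Donaldson-Thomas invariants rests on the identification of a certain module with a crystal, which he obtains through a sequence of mutations. We give a shorter proof. We (1) write the module down directly, as a sequence of intersections of three monomial ideals in two variables, (2) read the crystal model and the formula from this description and (3) show by examples that the printed statement needs the corrections which we make to it.
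\end{abstract}

\section*{Introduction}
Let $Y$ be a toric crepant resolution of $X:=\{uv=z^{L_+}w^{L_-}\}$ and put $L:=L_++L_-$. Young diagrams $\unu=(\nu_+,\nu_-)$ and $\ulam=(\lambda^{(1/2)},\ldots,\lambda^{(L-1/2)})$ on the $L+2$ non-compact legs of $Y$ determine an ideal sheaf $\II$. A generic stability parameter $\zeta$ determines a t-structure on $D^b\mathrm{Coh}(Y)$ whose core is a module category, and we denote by $P$ the zeroth cohomology of $\II$ for this t-structure. Nagao \cite{N} introduced the generating function $\ZDT$ of the Euler characteristics of the spaces of finite dimensional quotients of $P$. His main theorem (\cite[\S 3.3]{N}) expresses it as a product over the roots of an affine root system, multiplied by a finite sum of products of skew Schur functions.

The hard step in \cite{N} is to show that $P$ is the ground state of a crystal melting model. The ground state is taken from the dimer model of \cite{open}, its behavior under mutation is examined case by case, and the comparison with $\II$ is made near the commutative limit by means of results of \cite{3tcy} (see \cite[\S 6.3]{N}).

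We replace all of this by one computation in the given chamber. The module $P$ consists of global sections of twists of $\II$ by line bundles, and a section vanishes on a union of legs when it vanishes on each of them. Hence the graded pieces of $P$ are
\[
P_n=g_n\C[z,w]\ \cap\ J_{\nu_+}\ \cap\ f^{-d(n)}J_{\nu_-}\qquad(n\in\Z),
\]
where $g_n$ and $f^{-d(n)}$ are explicit Laurent monomials and $J_{\nu_\pm}\subset\C[z,w]$ are the monomial ideals of $\nu_\pm$. The interlacing rule of the crystal says that a chain of ideals is a submodule, and the maximality of $P$ among such chains can be seen from the formula. Neither dimers nor the commutative limit are needed, and no crystal is mutated.

The other ingredients are known. Tilting bundles made of line bundles go back in this setting to \cite{VdB,3tcy}. Similar coordinates for them are used in \cite{EL}, and their correspondence with chambers over a complete local base is described in \cite{Tom}. The final summation is the transfer matrix argument of \cite{OR,ORV,Young}, used also in \cite{N,Sul,BCY,BBCCR}, which we phrase as the skew Cauchy identity.

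The theorem is not correct exactly as it is printed\footnote{Section numbers and comments refer to the arXiv text of \cite{N}.}, so what we prove is a corrected statement, Theorem \ref{thm_main}. Apart from normalizations there are three changes, and \S\ref{subsec_ex} gives a counterexample for each.
\begin{enumerate}
\item A finite product $R_{\ulam}$ is missing from the formula. It equals $1$ if $\ulam=\uemp$.
\item The resolution carrying $\II$ must be compatible with $\zeta$ (Definition \ref{defn_comp}). Every chamber has such a resolution. The resolution $Y_\sigma$ of \cite{N} is compatible with all parameters between the non-commutative chamber and its own commutative limit; in general one has to pass to a flop. For $\unu=\uemp$, $\ulam=\uemp$ the choice has no effect.
\item In \cite{N} the singular locus $\Xs$ is taken to be compact, which holds only if $L_\pm\leq1$. When a non-empty leg lies over $\Xs$, the Maya diagram $\ulam$ may have to be replaced by another one, $\umu$. We compute $\umu$ and determine exactly when $\umu=\ulam$.
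\end{enumerate}
With these changes we obtain the generating function for all $\sigma$, $\unu$, $\ulam$ and all chambers considered in \cite{N}. For the generating function of the crystal model only the first change is needed.

The paper is organized as follows. Section \ref{sec_1} describes the t-structures by line bundles. In Section \ref{sec_2} we define the invariants and compute $P$. In Section \ref{sec_3} we count the torus fixed points and prove the theorem. Section \ref{sec_4}, which the proof does not use, compares our setting with that of \cite{N}.

\section*{Notations}
As in \cite{N}, $\Zh$ is the set of half integers, $I:=\{0,\ldots,L-1\}$, $\Ih:=\{1/2,\ldots,L-1/2\}$, and $\pi$ is reduction modulo $L$. We fix an $L$-periodic map $\sigma\colon\Zh\to\{\pm\}$ which takes the value $\pm$ exactly $L_\pm$ times on $\Ih$. We put $S:=\C[z,w]$, and $f_h:=z$ or $w$ according as $\sigma(h)=+$ or $-$.

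A Young diagram $\kappa$ is a set of boxes $(r,c)\in\Z_{\geq0}^2$, where $r$ is the row and $c$ is the column. The monomials $z^rw^c$ with $(r,c)\notin\kappa$ span an ideal $J_\kappa\subset S$, and these are all the monomial ideals of finite colength. We write $\kappa\overset{+}{\succ}\kappa'$ (resp.\ $\kappa\overset{-}{\succ}\kappa'$) if $\kappa\supset\kappa'$ and $\kappa/\kappa'$ has at most one box in each column (resp.\ row). Thus
\begin{equation}\label{eq_strip}
\kappa\overset{\sigma(h)}{\succ}\kappa'\iff f_hJ_{\kappa'}\subset J_\kappa\subset J_{\kappa'}.
\end{equation}

For $m\in\Z$, let $\varphi_\kappa(m)$ be the least $c$ with $(c+m,c)\in\Z^2_{\geq0}\setminus\kappa$. The Maya diagram of $\kappa$ is given by $\kappa(m+1/2):=+$ or $-$ according as $\varphi_\kappa(m)-\varphi_\kappa(m+1)=0$ or $1$. Since $\varphi_\kappa(m)=\max(0,-m)$ for $|m|\gg0$, we have
\begin{equation}\label{eq_maya}
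\begin{aligned}
\varphi_\kappa(m)&=\sharp\{h>m\mid\kappa(h)=-\},\\
\psi_\kappa(m):=\varphi_\kappa(m)+m&=\sharp\{h<m\mid\kappa(h)=+\}.
\end{aligned}
\end{equation}
The pairs $h<h'$ with $\kappa(h)=+$ and $\kappa(h')=-$ correspond to the boxes of $\kappa$, and $h'-h$ is the hook length. For $\kappa=\lambda^{(j)}$ we write $\varphi_j$ and $\psi_j$, and we regard $\ulam$ as the map $\ulam(j+mL):=\lambda^{(j)}(m+1/2)$ on $\Zh$.

\section{Line bundles and t-structures}\label{sec_1}
\subsection{Crepant resolutions}
We grade $B:=\C[z^{\pm1},w^{\pm1},a_j^{\pm1}\mid j\in\Ih]$ by $\Z^{\Ih}$, giving $a_j$ the degree $\e_j$ and $z,w$ the degree $0$. We put
\[
b_j:=f_j/a_j,\quad u:=\prod_ja_j,\quad v:=\prod_jb_j,\quad \one:=\sum_j\e_j,
\]
and use the multi-index notations $a^d$, $b^d$, $f^d$. Given a total order $\lhd$ on $\Ih$, let
\[
B^{0}:=S[a_k,b_k\mid k\in\Ih],\qquad
B^{(j)}:=B^0[\,b_k^{-1},a_l^{-1}\mid k\lhd j,\ j\lhd l\,].
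\]
The graded pieces of these rings are free $S$-modules of rank one:
\begin{equation}\label{eq_pieces}
B^0_d=a^d\prod_kf_k^{\max(0,-d_k)}\cdot S,\qquad
B^{(j)}_d=a^df_j^{\max(0,-d_j)}\prod_{k\lhd j}f_k^{-d_k}\cdot S.
\end{equation}
The toric crepant resolution $Y\to X$ attached to $\lhd$ is covered by charts $U_j$, and carries line bundles $\LL_d$ ($d\in\Z^{\Ih}/\Z\one$), given by
\[
U_j:=\Spec\bigoplus_{m\in\Z}B^{(j)}_{m\one},\qquad
\Gamma(U_j,\LL_d):=\bigoplus_{m\in\Z}B^{(j)}_{d+m\one}.
\]
Coordinates on $U_j\simeq\C^3$ are $u_j:=u/\prod_{k\lhd j}f_k$, $v_j:=f_j/u_j$ and $zw/f_j$. The first two differ from $a_j$ and $b_j$ by units of $B^{(j)}$. For the standard order, $Y$ is the resolution $Y_\sigma$ of \cite{3tcy,N}. In general it is $Y_{\sigma\circ\rho}$, where $\rho$ is the permutation listing $\Ih$ in the order $\lhd$.

We have $U_j\cap U_l\subset U_k$ for $j\lhd k\lhd l$. By Mayer-Vietoris, the cohomology of a coherent sheaf is therefore computed by the two-term complex
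\begin{equation}\label{eq_cech}
\bigoplus_j\Gamma(U_j,-)\longrightarrow\bigoplus_{j\lhd j'\text{ consecutive}}\Gamma(U_j\cap U_{j'},-).
\end{equation}

\begin{lem}\label{lem_van}
If $d_k\leq d_l+1$ for all $k\lhd l$, then $H^1(Y,\LL_d)=0$ and $H^0(Y,\LL_d)=\bigoplus_mB^0_{d+m\one}$.
\end{lem}
\begin{proof}
The hypothesis is invariant under adding $\one$, so it suffices to consider \eqref{eq_cech} in degree $d$. Let $j$ be the first index with $d_j>0$, or the last index if there is none. For $k\lhd j$ we have $d_k\leq0$, so restriction from $U_k$ to its overlap with the next chart, which inverts $b_k$, is bijective in degree $d$. For $j\lhd l$ we have $d_l\geq0$, so the same holds for restriction from $U_l$ to its overlap with the previous chart, which inverts $a_l$. After these terms are cancelled, only $B^{(j)}_d$ remains, and it equals $B^0_d$ by \eqref{eq_pieces}.
\end{proof}

\subsection{Chambers and tilting bundles}
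Let $\{\alpha_i\}$ be the standard basis of $\Z^I$ and $\delta:=\sum\alpha_i$. For half integers $h<h'$ we put $\alpha_{[h,h']}:=\sum_{h<n<h'}\alpha_{\pi(n)}$ and $\alpha_{[h',h]}:=-\alpha_{[h,h']}$. The set $\Lambda^{\mathrm{re},+}$ of positive real roots consists of the $\alpha_{[h,h']}$ with $h<h'$ and $\pi(h)\neq\pi(h')$.

Let $\Theta$ be the affine symmetric group, that is, the group of bijections $\theta$ of $\Zh$ with $\theta(h+L)=\theta(h)+L$ and $\sum_{j\in\Ih}(\theta(j)-j)=0$. It is generated by the elements $\theta_i$ which exchange $n-1/2$ and $n+1/2$ for all $n\equiv i$ (it is trivial if $L=1$). The chambers in the half space $\{\zeta\in\R^I\mid\zeta\cdot\delta<0\}$ are
\[
C_\theta:=\{\zeta\mid\zeta\cdot\alpha(\theta,i)<0\text{ for all }i\},\qquad
\alpha(\theta,i):=\alpha_{[\theta(i-1/2),\theta(i+1/2)]}.
\]
For $\zeta\in C_\theta$ we have $\zeta\cdot\alpha_{[h,h']}<0$ if and only if $\theta^{-1}(h)<\theta^{-1}(h')$.

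We attach to $\theta$ the lattice path $d(n)=d^\theta(n)\in\Z^{\Ih}$ ($n\in\Z$) with coordinates $d(n)_j:=\lceil(n-\theta^{-1}(j))/L\rceil$. Equivalently,
\begin{equation}\label{eq_path}
m<d(n)_j\iff\theta^{-1}(j+mL)<n\qquad(m\in\Z).
\end{equation}
If $\theta(h)=j+mL$, the step from $d(h-1/2)$ to $d(h+1/2)$ raises the $j$-th coordinate from $m$ to $m+1$ and fixes the others. Also $d(n+L)=d(n)+\one$. We put
\[
\W_\theta:=\bigoplus_{i\in I}\LL_{d^\theta(i)},\qquad
\Psi_\theta:=\R\Gamma(Y,\W_\theta\otimes-).
\]

We quote two facts. First, a tilting bundle $\mathcal{E}$ on $Y$, that is, a vector bundle without higher self-extensions which generates the derived category, gives an equivalence $\R\mathrm{Hom}(\mathcal{E},-)$ from $D^b\mathrm{Coh}(Y)$ to the bounded derived category of finitely generated $\mathrm{End}(\mathcal{E})$-modules (\cite[\S 3]{TU}). Second, on $Y_\sigma$ the sum of $\OO$ and the $L-1$ line bundles dual to the compact toric curves is a tilting bundle, whose endomorphism algebra is the quiver algebra $A_\sigma$ (\cite[\S 1]{3tcy}, after \cite{VdB}). This bundle is $\W_{\mathrm{id}}^\vee$, and $\Psi_{\mathrm{id}}$ is the equivalence with which the invariants of \cite{N} are defined.

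\begin{prop}\label{prop_tilt}
For any order and any $\theta$, the bundle $\W_\theta^\vee$ is tilting. The algebra $\mathrm{End}(\W_\theta)$ is generated over $S$ by the idempotents of the summands and the maps $a_j,b_j$ along the steps of the path, and it is isomorphic to $A_{\sigma\circ\theta}$.
\end{prop}
\begin{proof}
Any two coordinates of $d(n)-d(i)$ differ by at most $1$. By Lemma \ref{lem_van} there are no higher self-extensions, and $\mathrm{End}(\W_\theta)=\bigoplus_{i\in I,\,n\in\Z}B^0_{d(n)-d(i)}$. Each summand is freely generated over $S$ by the product of the $a_j$, or of the $b_j$, along the path from $d(i)$ to $d(n)$. So the algebra depends only on the sequence $f_{\theta(h)}$, and it is $A_{\sigma\circ\theta}$.

For $k\lhd l$ the sections $b_k$ and $a_l$ have no common zero, so their Koszul complex
\[
0\to\LL_{d+\e_k}\to\LL_d\oplus\LL_{d+\e_k+\e_l}\to\LL_{d+\e_l}\to0
\]
is exact. Hence $\W_\theta^\vee$ and $\W_{\theta\circ\theta_i}^\vee$ generate the same subcategory. Since $\W_\rho^\vee$ is the quoted tilting bundle of $Y=Y_{\sigma\circ\rho}$, every $\W^\vee_\theta$ is a generator.
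\end{proof}

\subsection{Stability parameters}
Let $\A^\theta:=\Psi_\theta^{-1}(\md A_{\sigma\circ\theta})$. Its objects with compact support are the finite dimensional modules. For every order we identify $\A^{\mathrm{id}}$ with $\md A_\sigma$; then $\OO_Y$ is the projective module at the vertex $0$.

\begin{defn}\label{defn_comp}
We say that $Y$ is \emph{compatible} with $\zeta$ if $\zeta\cdot\alpha_{[h,h']}<0$ whenever $h<h'$ and $\pi(h')\lhd\pi(h)$.
\end{defn}
For $\zeta\in C_\theta$, the order defined by $k\lhd l\iff\theta^{-1}(k)>\theta^{-1}(l)$ is always compatible. The parameters compatible with $Y_\sigma$ form a convex set, which contains $C_{\mathrm{id}}$ and all $\zeta$ in our half space with $\zeta_1,\ldots,\zeta_{L-1}\geq0$. The next proposition says that $\A^\theta$ is the core determined by $\zeta$.

\begin{prop}\label{prop_core}
Let $Y$ be compatible with $\zeta\in C_\theta$. Then $\A^\theta$ is the tilt $\langle\F,\T[-1]\rangle$ of $\md A_\sigma$ at a torsion pair $(\T,\F)$. A finite dimensional module lies in $\T$ \textup{(}resp.\ $\F$\textup{)} if and only if $\zeta$ is positive on all its non-zero quotients \textup{(}resp.\ negative on all its non-zero submodules\textup{)}.
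\end{prop}
\begin{proof}
Put $d:=d^\theta(n)-d^{\mathrm{id}}(n')$ and let $k\lhd l$. Take the largest $h\equiv l$ below $n'$ and the smallest $h'\equiv k$ above $n'$. Compatibility gives $\theta^{-1}(h)<\theta^{-1}(h')$, so
\[
d_k=\lceil(n-\theta^{-1}(h'))/L\rceil\leq\lceil(n-\theta^{-1}(h))/L\rceil=d_l+1.
\]
By Lemma \ref{lem_van} the projective generator $\W_{\mathrm{id}}^\vee$ of $\A^{\mathrm{id}}$ lies in $\A^\theta$. Hence $\Psi_\theta(E)$ lies in degrees $\leq0$ for $E\in\A^{\mathrm{id}}$. On the other hand, \eqref{eq_cech} has two terms, so the hypercohomology spectral sequence for $\Psi_{\mathrm{id}}(E)$ degenerates. Thus $\Psi_{\mathrm{id}}$ kills the cohomology sheaves of $E$ in degrees other than $-1$ and $0$. These sheaves vanish, and so $\Psi_\theta(E)$ lies in degrees $\geq-1$. By \cite[Lemma 1.1.2]{Pol}, if the core of one bounded t-structure lies in degrees $-1,0$ of another, then the second is a tilt of the first; here the torsion pair is $\T=\A^{\mathrm{id}}\cap\A^\theta[1]$, $\F=\A^{\mathrm{id}}\cap\A^\theta$.

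If $E$ has compact support, this support has dimension $\leq1$, so $d\mapsto\chi(E\otimes\LL_d)$ is an affine function on $\Z^{\Ih}/\Z\one$. It is determined by its values at the points $d^\theta(i)$, which form the dimension vector of $\Psi_\theta(E)$. For $h=j+mL$ and $h'=j'+m'L$, the values of the function $(d_j-m)-(d_{j'}-m')$ at these points form the vector $\alpha_{[\theta^{-1}(h),\theta^{-1}(h')]}$. Comparing $\theta$ with $\mathrm{id}$, we see that an object of $\A^\theta$ with dimension vector $(v_i)$ has the class $\sum v_i\,\alpha(\theta,i)$ over $A_\sigma$. So $\zeta$ is negative on the non-zero finite dimensional modules in $\F$ and positive on those in $\T$. The last claim follows, because $\T$ is closed under quotients, $\F$ is closed under submodules, and every module has a submodule in $\T$ with quotient in $\F$.
\end{proof}

From now on $\zeta\in C_\theta$, and $Y$ is compatible with $\zeta$.

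\section{The invariants and the module $P$}\label{sec_2}
\subsection{Definition of the invariants}
Let $Z_j\subset U_j$ be the subscheme defined by the monomials $u_j^rv_j^c$ with $(r,c)\notin\lambda^{(j)}$. It meets no other chart. Let $Z_+$ and $Z_-$ be the closures in $Y$ of the subschemes of
\[
\{u\neq0\}=\Spec S[u^{\pm1}]\quad\text{and}\quad\{v\neq0\}=\Spec S[v^{\pm1}]
\]
defined by $J_{\nu_+}$ and $J_{\nu_-}$. The sheaf $\II$ is the intersection of the ideal sheaves of these $L+2$ thickened legs\footnote{This is the sheaf of \cite[\S 2.1]{N}, up to exchanging $\nu_\pm$ and transposing diagrams. Our labels are those which match the crystal model.}.

\begin{defn}
Put $P:=H^0(\Psi_\theta(\II))=\Gamma(Y,\W_\theta\otimes\II)$, and let $\mathfrak{M}(\mathbf{v})$ be the Quot scheme of quotient $A_{\sigma\circ\theta}$-modules of $P$ with dimension vector $\mathbf{v}$. With $\q^{\alpha_i}:=q_i$, we set
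\[
\ZDT:=\sum_{\mathbf{v}}e(\mathfrak{M}(\mathbf{v}))\prod_{i\in I}\q^{v_i\alpha(\theta,i)}.
\]
\end{defn}

\subsection{Global sections}
For $n\in\Z$ and $d=d(n)$ we define the Laurent monomial
\begin{equation}\label{eq_g}
g_n:=\mathop{\mathrm{lcm}}_{j\in\Ih}\Bigl(f_j^{\varphi_j(d_j)}\prod_{k\lhd j}f_k^{-d_k}\Bigr),
\end{equation}
where $\mathrm{lcm}$ takes the largest exponent of $z$ and the largest exponent of $w$.

\begin{prop}\label{prop_P}
We have $P=\bigoplus_{n\in\Z}a^{d(n)}P_n$, where
\begin{equation}\label{eq_P}
P_n=g_nS\ \cap\ J_{\nu_+}\ \cap\ f^{-d(n)}J_{\nu_-}.
\end{equation}
\end{prop}
\begin{proof}
The space $P$ is a graded subspace of $B$, and its degrees are the vectors $d(i)+m\one=d(i+mL)$. Take $d=d(n)$ and $s\in\C[z^{\pm1},w^{\pm1}]$. Since $a_j^rb_j^c=a_j^{r-c}f_j^c$, the section $a^ds$ is regular on $U_j$ and vanishes on $Z_j$ if and only if $s\in f_j^{\varphi_j(d_j)}\prod_{k\lhd j}f_k^{-d_k}\cdot S$. Together these conditions say $s\in g_nS$. On $\{u\neq0\}$ the bundle $\LL_d$ is trivialized by $a^d$, so vanishing on $Z_+$ means $s\in J_{\nu_+}$. On $\{v\neq0\}$ it is trivialized by $b^{-d}=a^df^{-d}$, so vanishing on $Z_-$ means $s\in f^{-d}J_{\nu_-}$.
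\end{proof}

Let $K_n\subset\C[z^{\pm1},w^{\pm1}]$ be $S$-submodules. By Proposition \ref{prop_tilt}, the sum $\bigoplus a^{d(n)}K_n$ is stable under $A_{\sigma\circ\theta}$ if and only if
\begin{equation}\label{eq_chain}
f_{\theta(h)}K_{h+1/2}\subset K_{h-1/2}\subset K_{h+1/2}\qquad\text{for all }h\in\Zh.
\end{equation}
The sequence $g_nS$ satisfies \eqref{eq_chain}, since it gives $P$ when $\unu=\uemp$. As $f_{\theta(h)}$ is prime, there is a map $\umu\colon\Zh\to\{\pm\}$ such that
\begin{equation}\label{eq_mu}
\frac{g_{h-1/2}}{g_{h+1/2}}=
\begin{cases}1&(\umu\circ\theta(h)=+),\\ f_{\theta(h)}&(\umu\circ\theta(h)=-),\end{cases}
\qquad
g_n=\begin{cases}1&(n\gg0),\\ f^{-d(n)}&(n\ll0).\end{cases}
\end{equation}
Here the second formula is read from \eqref{eq_g}. It shows that $\umu(h)=\pm$ for $\pm h\gg0$.

\begin{lem}\label{lem_star}
We have $\umu=\ulam$ if and only if the following condition holds.
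\begin{itemize}
\item[$(*)$] There are no $h,h'\in\Zh$ with $\sigma(h)=\sigma(h')$, $\pi(h)\lhd\pi(h')$, $\ulam(h)=+$, $\ulam(h')=-$ and $\zeta\cdot\alpha_{[h,h']}<0$.
\end{itemize}
\end{lem}
\begin{proof}
The monomials $g^\circ_n:=\prod_jf_j^{\varphi_j(d_j)}$, where $d=d(n)$, satisfy \eqref{eq_mu} with $\ulam$ in place of $\umu$. So $\umu=\ulam$ if and only if $g_n=g^\circ_n$ for all $n$. We have
\[
g^\circ_n/g_n=\gcd_{j\in\Ih}\Bigl(\,\prod_{k\lhd j}f_k^{\psi_k(d_k)}\prod_{j\lhd l}f_l^{\varphi_l(d_l)}\Bigr).
\]
This differs from $1$ exactly when there are $k\lhd l$ with $f_k=f_l$, $\psi_k(d_k)>0$ and $\varphi_l(d_l)>0$. (If $z$ divides every term, look at the term whose index is the first $k$ with $f_k=z$ and $\psi_k(d_k)>0$; likewise for $w$.) By \eqref{eq_maya} and \eqref{eq_path}, the two inequalities mean that there are $h\equiv k$ and $h'\equiv l$ with $\ulam(h)=+$, $\ulam(h')=-$ and $\theta^{-1}(h)<n<\theta^{-1}(h')$.
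\end{proof}

\begin{ex}\label{ex_star}
(1) The $j$-th leg lies over $\Xs$ if and only if $L_{\sigma(j)}\geq2$. If $\lambda^{(j)}=\emptyset$ for all such $j$, then $(*)$ holds in every chamber. Indeed a pair as in $(*)$ would have $h'<0<h$, which contradicts compatibility. In particular $(*)$ always holds when $\Xs$ is compact.

(2) For any $\sigma$ and $\ulam$, condition $(*)$ holds near the commutative limit, that is, when $\theta^{-1}(k)-\theta^{-1}(l)$ is sufficiently large for all $k\lhd l$.
\end{ex}

\section{Torus fixed points and the generating function}\label{sec_3}
\subsection{Chains of monomial ideals}
\begin{defn}[\protect{\cite[\S 3.1]{N}}]
A \emph{transition} of type $(\sigma,\theta;\unu,\umu)$ is a sequence $\V(n)$ ($n\in\Z$) of Young diagrams such that $\V(n)=\nu_\pm$ for $\pm n\gg0$ and
\[
\V(h\mp1/2)\overset{\sigma\circ\theta(h)}{\succ}\V(h\pm1/2)\quad\text{if }\umu\circ\theta(h)=\pm.
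\]
\end{defn}

\begin{prop}\label{prop_crystal}
The map $\V\mapsto\bigoplus_na^{d(n)}g_nJ_{\V(n)}$ is a bijection from the transitions of type $(\sigma,\theta;\unu,\umu)$ to the submodules of $P$ which have finite codimension and are spanned by monomials. In particular $P$ corresponds to a smallest transition $\Vmin$.
\end{prop}
\begin{proof}
For $K_n=g_nJ_{\V(n)}$, condition \eqref{eq_chain} is the interlacing condition, by \eqref{eq_strip} and \eqref{eq_mu}. Moreover \eqref{eq_chain} says precisely that $K_n$ increases with $n$ and $f^{d(n)}K_n$ decreases with $n$.

Applied to $g_nS$, this monotonicity gives $g_nS\subset S\cap f^{-d(n)}S$. So $P_n$ has finite colength in $g_nS$. The ideals $J_{\nu_\pm}$ contain all monomials of large degree, so $P_n=g_nJ_{\nu_\pm}$ for $\pm n\gg0$. Hence $P$ comes from a transition, and so does each monomial submodule of finite codimension.

Conversely, let $(K_n)$ come from a transition. For $N\gg0$ we have
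\[
K_n\subset K_N=J_{\nu_+},\qquad f^{d(n)}K_n\subset f^{d(-N)}K_{-N}=J_{\nu_-}.
\]
So $K_n\subset P_n$ by \eqref{eq_P}. The colength is finite, and it is zero for $|n|\gg0$.
\end{proof}

Put $p_h:=\q^{\alpha_{[1/2,h]}}$, with $p_{1/2}=1$, so that $p_{h'}/p_h=\q^{\alpha_{[h,h']}}$. We define
\[
\wt(\V):=\prod_{h\in\Zh}p_{\theta(h)}^{\,|\V(h-1/2)|-|\V(h+1/2)|},\qquad
\Zcr{\umu}:=\sum_\V\frac{\wt(\V)}{\wt(\Vmin)}.
\]

\begin{cor}\label{cor_loc}
$\ZDT=\Zcr{\umu}$.
\end{cor}
\begin{proof}
Let $(\C^*)^3$ act on $a^{d(n)}z^rw^c\in P$ with the weight $(n,r,c)$. The generators of $A_{\sigma\circ\theta}$ are homogeneous, so the torus acts on $\mathfrak{M}(\mathbf{v})$. The weight spaces of $P$ have dimension one, so the fixed points are the quotients by monomial submodules, and $e(\mathfrak{M}(\mathbf{v}))$ is their number. Finally, adding a box to $\V(n)$ multiplies $\wt(\V)$ by $\q^{\alpha(\theta,\pi(n))}$.
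\end{proof}

\begin{rem}\label{rem_lambda}
The proof of Proposition \ref{prop_crystal} uses only \eqref{eq_P} and \eqref{eq_mu}. Applied to $g^\circ_n$, it gives the smallest transition of type $(\sigma,\theta;\unu,\ulam)$. So $\Zcr{\ulam}$ is defined whether or not $(*)$ holds, and \S\ref{subsec_sum} applies to it as well.
\end{rem}

\subsection{Sum over transitions}\label{subsec_sum}
Let $\x$ be a family of letters, each carrying a sign, and let $\x'$ and $\x''$ be the letters with signs $+$ and $-$. We put $s_{\kappa/\tau}(\x):=\sum_\eta s_{\kappa/\eta}(\x')\,s_{{}^{\mathrm t}\eta/{}^{\mathrm t}\tau}(\x'')$. For a single letter $x$ of sign $\varepsilon$, this is $x^{|\kappa|-|\tau|}$ if $\kappa\overset{\varepsilon}{\succ}\tau$ and $0$ otherwise. We use the branching rule and, for letters $x,y$ of signs $\varepsilon,\varepsilon'$, the skew Cauchy identity (\cite[I, (5.10) and \S 5, Example 26]{Mac}, combined with the involution $\omega$):
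\begin{align}
\sum_\eta s_{\kappa/\eta}(\x)s_{\eta/\tau}(\mathbf{y})&=s_{\kappa/\tau}(\x\sqcup\mathbf{y}),\label{eq_branch}\\
\sum_\eta s_{\eta/\kappa}(x)s_{\eta/\tau}(y)&=(1-\varepsilon\varepsilon'xy)^{-\varepsilon\varepsilon'}\sum_\eta s_{\kappa/\eta}(y)s_{\tau/\eta}(x).\label{eq_cauchy}
\end{align}

Give $p_h^{\pm1}$ the sign $\sigma(h)$ and put $\x_\pm:=\{p_h^{\pm1}\mid\umu(h)=\pm\}$. For $\alpha=\alpha_{[h,h']}$ put $\sigma(\alpha):=-\sigma(h)\sigma(h')$ and $E(\alpha):=(1+\sigma(\alpha)\q^\alpha)^{\sigma(\alpha)}$. We define
\[
\ZZ^{\zeta>0}_{\sigma,\unu,\umu}:=\frac{1}{\wt(\Vmin)}\sum_\kappa s_{\nu_-/\kappa}(\x_+)\,s_{\nu_+/\kappa}(\x_-),\qquad
\Pi_{\umu}:=\prod_{\substack{\umu(h)=-,\ \umu(h')=+\\ \zeta\cdot\alpha_{[h,h']}<0}}E(\alpha_{[h,h']}).
\]
All series are expanded with respect to the degree given by $\deg\q^{\alpha(\theta,i)}=1$. They converge formally, because $\deg p_{\theta(h)}-h$ is constant.

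\begin{prop}\label{prop_sum}
$\Zcr{\umu}=\Pi_{\umu}\cdot\ZZ^{\zeta>0}_{\sigma,\unu,\umu}$.
\end{prop}
\begin{proof}
Consider the sum of $\wt(\V)$ over the transitions with $\V(n)=\nu_\pm$ for $\pm n\geq N$. It is the sum, over all diagrams $\V(n)$ with $|n|<N$, of a product with one factor for each $|h|<N$, namely
\[
s_{\V(h-1/2)/\V(h+1/2)}(p_{\theta(h)})\quad\text{or}\quad s_{\V(h+1/2)/\V(h-1/2)}(p_{\theta(h)}^{-1})
\]
according as $\umu\circ\theta(h)=+$ or $-$. Using \eqref{eq_cauchy}, move all steps of the first kind to the left of all steps of the second kind. Each pair $h<h'$ with $\umu\circ\theta(h)=-$ and $\umu\circ\theta(h')=+$ is exchanged once and contributes $E(\alpha_{[\theta(h),\theta(h')]})$. By \eqref{eq_branch}, what remains is $\sum_\kappa s_{\nu_-/\kappa}(\x_+)s_{\nu_+/\kappa}(\x_-)$ in the $2N$ letters concerned. Now let $N\to\infty$.
\end{proof}

\subsection{The product formula}
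Put $t:=\q^\delta$, and let $\alpha^0$ denote the coefficient of $\alpha_0$ in $\alpha$. We set
\[
M(1,t):=\prod_{m>0}(1-t^m)^{-m},\qquad
H_\kappa(t):=\prod_{\square\in\kappa}(1-t^{\mathrm{hook}(\square)})^{-1}.
\]
Thus $H_\kappa(t)$ is $s_\kappa(t^{1/2},t^{3/2},\ldots)$ divided by its lowest term (\cite[I, \S 3, Example 2]{Mac}). We also define the finite product
\[
R_{\ulam}:=\prod_{\substack{h<h',\ \pi(h)\neq\pi(h')\\ \ulam(h)=+,\ \ulam(h')=-}}E(\pm\alpha_{[h,h']}),
\]
where each sign is chosen so that $\zeta$ is negative on the root. The count in the next proof appears in \cite[\S 1.3]{open}.

\begin{lem}\label{lem_count}
\[
\Pi_{\ulam}=M(1,t)^L\cdot\prod_{j\in\Ih}H_{\lambda^{(j)}}(t)\cdot
\prod_{\alpha\in\Lambda^{\mathrm{re},+},\ \zeta\cdot\alpha<0}E(\alpha)^{\alpha^0}\cdot R_{\ulam}.
\]
\end{lem}
\begin{proof}
Fix $h<h'$ and put $\alpha=\alpha_{[h,h']}$. In the orbit $\{(h+mL,h'+mL)\}_{m\in\Z}$, let $N^{-+}$ and $N^{+-}$ be the numbers of pairs on which $\ulam$ takes the values $(-,+)$ and $(+,-)$. Then $N^{-+}-N^{+-}$ is the number of signs $+$ among the second entries minus that among the first entries, counted over $|m|\leq m_0$ for large $m_0$. By \eqref{eq_maya} these two numbers are the same as for $\ulam=\uemp$. Hence
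\[
N^{-+}-N^{+-}=\sharp\{m\mid h+mL<0<h'+mL\}=\alpha^0.
\]
The orbit contributes $E(\alpha)^{\alpha^0+N^{+-}}$ to $\Pi_{\ulam}$ if $\zeta\cdot\alpha<0$, and $E(-\alpha)^{N^{+-}}$ otherwise. A real root has one orbit, and the exponents $N^{+-}$ of the real roots make up $R_{\ulam}$. The root $m\delta$ has one orbit for each $j\in\Ih$, for which $\alpha^0=m$ and $N^{+-}$ is the number of hooks of length $m$ in $\lambda^{(j)}$.
\end{proof}

\begin{thm}\label{thm_main}
Let $\sigma$, $\unu$, $\ulam$ and $\theta$ be arbitrary, let $\zeta\in C_\theta$, and let $Y$ be compatible with $\zeta$.
\begin{enumerate}
\item[\textup{(1)}] We have
\begin{align*}
\Zcr{\ulam}={}&M(1,t)^L\cdot\prod_{j\in\Ih}H_{\lambda^{(j)}}(t)\\
&\cdot\Biggl(\,\prod_{\alpha\in\Lambda^{\mathrm{re},+},\ \zeta\cdot\alpha<0}\bigl(1+\sigma(\alpha)\q^\alpha\bigr)^{\sigma(\alpha)\alpha^0}\Biggr)\cdot R_{\ulam}\cdot\ZZ^{\zeta>0}_{\sigma,\unu,\ulam}.
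\end{align*}
\item[\textup{(2)}] If $(*)$ holds, in particular if no non-empty leg lies over $\Xs$, then $\ZDT$ is given by the same formula.
\item[\textup{(3)}] In all cases $\ZDT=\Pi_{\umu}\cdot\ZZ^{\zeta>0}_{\sigma,\unu,\umu}$, where $\umu$ is given by \eqref{eq_g} and \eqref{eq_mu}.
\end{enumerate}
\end{thm}
\begin{proof}
Remark \ref{rem_lambda}, Proposition \ref{prop_sum} and Lemma \ref{lem_count} give (1). Corollary \ref{cor_loc} and Proposition \ref{prop_sum} give (3). Then (2) follows from Lemma \ref{lem_star} and Example \ref{ex_star}.
\end{proof}

\begin{rem}
Splitting $\x_\pm$ by sign turns $\ZZ^{\zeta>0}_{\sigma,\unu,\ulam}$ into the sum of products of four skew Schur functions in \cite[\S 3.3]{N}, with the inverted variables placed at the $h$ with $\ulam(h)=-$. Our monomial prefactors are forced, since $\ZDT$ has constant term $1$. Up to these adjustments, the formula in (1) is that of \cite{N} multiplied by $R_{\ulam}$.
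\end{rem}

\section{Remarks and examples}\label{sec_4}
\subsection{The two descriptions of the core}
In \cite[\S 1.2]{N} the core is introduced as the tilt of $\md A_\sigma$ at the class of finite dimensional modules on whose Harder-Narasimhan factors $\zeta$ is positive. By Proposition \ref{prop_core} this class is the finite dimensional part $\T_{\mathrm{fin}}$ of $\T$. The core is then identified with $\md A_{\sigma\circ\theta}$, and the moduli spaces are constructed in that category (\cite[\S\S 1.5, 5.1]{N}). We have followed the second description. It is unambiguous: every non-zero finitely generated module has a non-zero finite dimensional quotient, so such a t-structure is determined by the finite dimensional objects of its core.

Over the smooth locus of $X$ both $\A^{\mathrm{id}}$ and $\A^\theta$ consist of sheaves, so the modules in $\T$ are supported on $\Xs$. If $\Xs$ is compact, then $\T=\T_{\mathrm{fin}}$ and the two descriptions agree. They also agree for $\theta=\mathrm{id}$. In general they can differ, but they give the same invariants when no non-empty leg lies over $\Xs$. Indeed, $H^0(\Psi_{\mathrm{id}}\II)$ is torsion free over $X$, so it lies in $\F$. The module $H^1(\Psi_{\mathrm{id}}\II)$ is supported on the intersection of $\Xs$ with the image of the legs, so it is finite dimensional. Hence both tilts give the same truncation $P$. For either tilt, a map from $P$ to a finite dimensional object of the core is surjective if and only if its cocone $K$ has $H^2(\Psi_{\mathrm{id}}K)=0$ and $H^1(\Psi_{\mathrm{id}}K)\in\T_{\mathrm{fin}}$.

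\subsection{The corrections are needed}\label{subsec_ex}
In the following examples $L=2$ and $Y=Y_\sigma$. In each of them $\Xs$ is compact or $\theta=\mathrm{id}$.

\begin{ex}[The factor $R_{\ulam}$]
Let $\sigma=(+,-)$, $\theta=\mathrm{id}$, $\unu=\uemp$ and $\ulam=(\emptyset,\square)$. The values of $\ulam$ at $-3/2,\ldots,5/2$ are $-,+,+,-,+$. A single box in $\V(-1)$ is a transition, so $\ZDT$ contains the term $q_1$. This term comes from $R_{\ulam}=1+q_1$, since all other factors in Theorem \ref{thm_main}\,(1) are congruent to $1$ modulo $q_0$. The factor is lost in \cite[\S 3.3]{N}, where $N^{-+}$ is taken to be $\alpha^0$.
\end{ex}

\begin{ex}[Compatibility]
Let $\sigma=(+,-)$, $\ulam=\uemp$, $\nu_-=\emptyset$ and $J_{\nu_+}=(z,w^2)$. Take $\theta=\theta_0$. Then $\zeta_0>0>\zeta_1$, and $Y_\sigma$ is not compatible with $\zeta$.

We have $Z_+=\Spec\C[u,w]/(w^2)$. Its functions extend to $Y_\sigma$, so $H^1(Y_\sigma,\II)=0$. Thus $H^1(\Psi_{\mathrm{id}}\II)$ vanishes at the vertex $0$ and has no submodule on which $\zeta$ is positive. The object defined in \cite{N} is therefore the $A_\sigma$-module $H^0(\Psi_{\mathrm{id}}\II)$. Its quotients in the tilted core are again $A_\sigma$-modules, so their generating function has no negative power of $q_0$.

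On the other hand, the three letters of lowest degree in $\x_-$ are $p_{-1/2}^{-1}$, $p_{-5/2}^{-1}$, $p_{-3/2}^{-1}$, with signs $-,-,+$. Hence $\ZZ^{\zeta>0}_{\sigma,\unu,\ulam}=1+q_0^{-1}+\cdots$, and the formula contains the term $q_0^{-1}$. By Theorem \ref{thm_main} the formula holds once $\II$ is taken on the flop of $Y_\sigma$.
\end{ex}

\begin{ex}[The condition $(*)$]
Let $\sigma=(+,+)$, $\theta=\mathrm{id}$ and $\unu=\uemp$. For both $\ulam=(\square,\emptyset)$ and $\ulam=(\square,\square)$, formula \eqref{eq_g} gives $g_0=z$ and $g_n=z^{\max(0,-n)}$ for $n\neq0$. So the two modules $P$ coincide (both are the ideal sheaf of the exceptional divisor), and so do their generating functions. But the right hand sides in \cite{N} differ by the factor $t^{1/2}/(1-t)$, and those in Theorem \ref{thm_main}\,(1) also differ. The correct series is given by Theorem \ref{thm_main}\,(3), where $\umu$ is the Maya diagram of a single box.
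\end{ex}

\end{document}
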